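\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Linf}{\mathsf{L}^{\!\infty}}
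\newcommand{\qdim}{\dim_{\mathrm{q}}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\Vol}{Vol}
\numberwithin{equation}{section}

\title{On the growth of type I discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{compact quantum group, type I von Neumann algebra, polynomial growth, Kac type, highest weight}
\subjclass[2020]{46L67, 20G42}

\begin{document}

\begin{abstract}
We prove that if the von Neumann algebra of a compact quantum group has a non-zero direct summand of type I, then the dual quantum group has polynomial growth. No assumption of Kac type is made. In particular such a quantum group is coamenable, and every finitely generated discrete quantum group of type I has polynomial growth. The proof shows that these quantum groups have a highest weight theory, in which the maximal subgroup of Kac type takes the place of the maximal torus.
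\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the structure of compact quantum groups $\GG$ for which $\Linf(\GG)$ is of type I, or has a summand of that type. For duals of classical groups the situation is well understood. A discrete group is of type I exactly when it is virtually abelian (\cite{Thoma}), and its von Neumann algebra has a type I summand exactly when some subgroup of finite index has a finite commutator subgroup (\cite{Kaniuth,Smith}). In both cases all finitely generated subgroups have polynomial growth.

The quantum class is much larger, as it contains the $q$-deformations $G_q$ of compact semisimple Lie groups, and few general facts about it are known. Results in the spirit of Thoma's theorem for finite dimensional matrix models were obtained in \cite{BC}. Chirvasitu, Krajczok and So{\l}tan proved that $\GG$ is coamenable when $\mathrm{C}^{\mathrm{u}}(\GG)$ is of type I (\cite[Theorem 2.8]{CKS}). In their study of modular invariants, Krajczok and So{\l}tan showed that in this case the extreme eigenvalues of each operator $\rho_\alpha$ are mutually inverse, and that inner scaling automorphisms are rare unless $\GG$ is of Kac type (\cite[Section 3.2]{KS}). They conjectured that a second countable $\GG$ with inner scaling group is always of Kac type, and this has since been proved by Krajczok (\cite{Krajczok}). The computation of the invariants of $G_q$ in \cite[Section 4]{KS} rests on the Lie theory of these examples, and one would like to know how much of that structure is forced by the type of the von Neumann algebra alone.

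Our main result (Theorem \ref{thm:main}) says that a type I summand of $\Linf(\GG)$ forces $\widehat{\GG}$ to have polynomial growth. For $\GG$ of Kac type this reduces to a fact about matrices of bounded size. That approach is not available in general, since already $\Linf(\operatorname{SU}_q(2))$ is of type $\mathrm{I}_\infty$. Instead we show that $\GG$ has a highest weight theory relative to its maximal subgroup of Kac type $\KK$ (Theorem \ref{thm:weights}), and we use it to view the dimension of a representation as a harmonic function on a large part of $\Irr\GG$.

The results are stated in Section \ref{sec:results}. In Section \ref{sec:ground} we introduce the ground state projection and study tensor products with large representations. The idea of using the top eigenspace of the density of the Haar measure comes from \cite{CKS}, \cite[Section 6]{KSfactors} and \cite[Section 3.2]{KS}. In Sections \ref{sec:Kac} and \ref{sec:stable} we show that such tensor products decompose according to the fusion rules of $\KK$. The appearance of $\KK$ at infinity is familiar from the description of Poisson boundaries of amenable duals (\cite{Tomatsu,NY}); we cannot use those results, because amenability is one of our conclusions. Section \ref{sec:growth} completes the proof with a discrete form of Moser's logarithmic estimate (\cite{Moser}).

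Our conventions are those of \cite{NT}. Representations are unitary and finite dimensional. A representation $v$ is given by $U^v\in\mathrm{B}(\cH_v)\tens\Pol(\GG)$, and $U^{v\tens v'}=U^v_{13}U^{v'}_{23}$. We use orthonormal bases in which $\rho_v$ is diagonal, with eigenvalues $\rho_i$, and we put
\[
\Gamma(v)=\|\rho_v\|,\qquad \phi_v=\Tr(\rho_v\,\cdot\,)/\qdim v.
\]
The Haar measure $\bh$ and its modular group satisfy
\begin{equation}\label{eq:modular}
\sigma_t(U^\alpha_{ij})=(\rho_i\rho_j)^{\mathrm{i}t}U^\alpha_{ij},\qquad
\|U^\alpha_{ij}\|_2^2=\rho_i^{-1}/\qdim\alpha,\qquad \alpha\in\Irr\GG,
\end{equation}
and distinct matrix elements $U^\alpha_{ij}$ are orthogonal. The relation $\sum_i\rho_iU^v_{ij}U^{v\,*}_{il}=\delta_{jl}\rho_j$ gives the usual property of the partial quantum trace:
\begin{equation}\label{eq:partial}
(\id\tens\phi_v)(S)\in\CC1\qquad\text{for }\alpha\in\Irr\GG,\ S\in\Mor(\alpha\tens v,\alpha\tens v).
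\end{equation}
The multiplicity of $\nu$ in $\alpha\tens v$ is $N_{\alpha v}^\nu$, and $\chi(T=\lambda)$ denotes a spectral projection of $T$. A product of linear subspaces of an algebra means the span of products. The letter $C$ stands for positive constants which may change from line to line.

\section{Does type I force polynomial growth?}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $\GG$ be a compact quantum group such that $\Linf(\GG)$ has a non-zero direct summand of type $\mathrm{I}$. Then for every representation $w$ of $\GG$ there are $C,k>0$ such that
\[
\sum_{\alpha\in\Irr\GG,\ \alpha\subset w^{\tens n}}(\dim\alpha)^2\leq Cn^k,\qquad n\geq1.
\]
\end{theorem}

The hypothesis holds in particular when $\widehat{\GG}$ is of type I, i.e.~when $\mathrm{C}^{\mathrm{u}}(\GG)$ is a type I $\mathrm{C}^*$-algebra.

\begin{corollary}
If $\Linf(\GG)$ has a non-zero direct summand of type $\mathrm{I}$, then $\GG$ is coamenable. If moreover $\GG$ is a compact matrix quantum group, then $\Pol(\GG)$ has finite Gelfand--Kirillov dimension.
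\end{corollary}

\begin{proof}
A finitely generated discrete quantum group of subexponential growth is amenable (\cite{BV}), and the Kesten criterion for coamenability involves one representation at a time (\cite[Section 2.7]{NT}). For the second claim, note that the sum in Theorem \ref{thm:main} is the dimension of the span of matrix elements of $w^{\tens n}$.
\end{proof}

Recall that the maximal subgroup of Kac type $\KK$ is defined by dividing $\Pol(\GG)$ by the ideal generated by all $U^v_{ij}$ with $\rho_i\neq\rho_j$ (\cite[Appendix]{Soltan}, \cite{Tomatsu}). Thus every eigenspace of $\rho_v$ is a representation of $\KK$. For $\alpha\in\Irr\GG$ let $\cH_\alpha^+$ and $\cH_\alpha^-$ be the eigenspaces of $\rho_\alpha$ for its largest and smallest eigenvalue, let $P_\alpha^\pm$ be the projections onto them, and put $m(\alpha)=\dim\cH_\alpha^+$.

\begin{definition}
For $\alpha,\beta\in\Irr\GG$ we write $\alpha+\beta$ for the set of irreducible $\nu\subset\alpha\tens\beta$ with $\Gamma(\nu)=\Gamma(\alpha)\Gamma(\beta)$, and call its elements \emph{Cartan components}. Sums of subsets of $\Irr\GG$ are defined by taking unions.
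\end{definition}

The set $\alpha+\beta$ is non-empty, and the operation is associative, since $\Gamma(\nu)\leq\Gamma(\alpha)\Gamma(\beta)$ for all $\nu\subset\alpha\tens\beta$. It need not be commutative. For $\GG=G_q$ the group $\KK$ is the maximal torus, $\cH_\alpha^+$ is an extreme weight space, and $+$ is addition of highest weights.

\begin{theorem}\label{thm:weights}
Let $\GG$ be a compact matrix quantum group such that $\Linf(\GG)$ has a non-zero direct summand of type $\mathrm{I}$. There is $C>0$ with the following properties.
\begin{enumerate}
\item We have $\qdim\alpha\leq C\,m(\alpha)\Gamma(\alpha)$ for all $\alpha\in\Irr\GG$.
\item Each $\cH^+_\alpha$ is a sum of at most $C$ irreducible representations of $\KK$, and each irreducible representation of $\KK$ occurs at most $C$ times in $\bigoplus_{\alpha}\cH_\alpha^+$.
\item For every representation $v$ there is $\lambda\in\Irr\GG$ such that for all $\alpha$ in $\lambda+\Irr\GG$ or in $\Irr\GG+\lambda$ we have an equivalence of representations of $\KK$
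\[
\bigoplus_{\nu}N_{\alpha v}^{\nu}\,\cH_\nu^+\cong\cH_\alpha^+\tens\cH_v.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The converse of Theorem \ref{thm:main} fails, as the dual of the discrete Heisenberg group shows. Type I cannot be replaced by ``semifinite and injective'': take the product of $\operatorname{SU}_q(2)$ with the dual of a solvable group of exponential growth. We do not obtain a classification of type I quantum groups in terms of $q$-deformations, and we do not show that $\mathrm{C}^{\mathrm{u}}(\GG)$ is of type I whenever $\Linf(\GG)$ is.
\end{remark}

We first reduce Theorem \ref{thm:main} to matrix quantum groups. Let $N\subset\Linf(\GG)$ be generated by the matrix elements of $w$, and let $E_N$ be the $\bh$-preserving conditional expectation onto $N$. If $z$ is a non-zero central projection of type I, then $E_N(z)$ is central in $N$ and is invertible on some non-zero central projection $e\in N$. The map $a\mapsto E_N(z)^{-1}E_N(a)z$ is a normal conditional expectation of $e\Linf(\GG)ez$ onto $Nez\cong Ne$. The range of a normal conditional expectation on a type I algebra is of type I (\cite{Tomiyama}), so $N$ has a type I summand.

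Consequently \emph{we assume from now on} that $M=\Linf(\GG)$ has a non-zero type I summand, and that $w$ is a self-conjugate representation, containing the trivial one, whose tensor powers contain all irreducible representations of $\GG$.

\section{Ground states and depth}\label{sec:ground}

\subsection{The ground state projection}\hspace*{\fill}

For $s>0$ let $A_s\subset\Pol(\GG)$ be the space of elements with $\sigma_t(a)=s^{\mathrm{i}t}a$. Let $p\in M$ be the largest projection such that $A_sp=0$ for all $s>1$, and put $B=pMp$.

\begin{lemma}\label{lem:ground}
\hspace*{\fill}
\begin{enumerate}
\item For every $v$ the operators $\rho_v$, $\rho_v^{-1}$ and $\rho_{\bar v}$ have the same eigenvalues with the same multiplicities.
\item The algebra $B$ lies in the centralizer of $\bh$, and it has a non-zero direct summand of the form $\mathrm{M}_{\mathsf{n}}(\Linf(X))$ with $\mathsf{n}<\infty$.
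\item For $\alpha\in\Irr\GG$ we have $U^\alpha(P^+_\alpha\tens p)=(P^-_\alpha\tens p)U^\alpha$. This element, denoted by $V^\alpha$, is a unitary in $\mathrm{B}(\cH_\alpha^+,\cH_\alpha^-)\tens B$.
\item We have $\phi_\alpha(P_\alpha^+)=m(\alpha)\Gamma(\alpha)/\qdim\alpha\geq\bh(p)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write a type I summand of $M$ as a direct integral of factors $\mathrm{B}(\cH_\omega)$. On it $\bh$ is an integral of functionals $\Tr(T_\omega\,\cdot\,)$, with $T_\omega$ positive, injective and of trace class. By \eqref{eq:modular}, for almost all $\omega$ and all $\alpha$,
\begin{equation}\label{eq:fibre}
U^{\alpha\,*}_\omega(\rho_\alpha^{-1}\tens T_\omega)U^\alpha_\omega=\rho_\alpha\tens T_\omega.
\end{equation}

Ad (1). Taking traces of powers in \eqref{eq:fibre} gives $\Tr\rho_\alpha^{-n}=\Tr\rho_\alpha^n$ for all $n\geq1$. Moreover $\rho_{\bar v}$ is the transpose of $\rho_v^{-1}$.

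Ad (2). An element of $A_s$ maps the eigenspace of $T_\omega$ for the eigenvalue $t$ into that for $st$. Hence $p$ dominates the field of projections onto the top eigenspaces, and $B$ has a non-zero type I summand. The projection $p$ is invariant under the modular group and $pA_sp=0$ for $s\neq1$. So $B$ lies in the centralizer, and in particular is finite.

Ad (3). As $A_sA_1\subset A_s$ and $A_1^*=A_1$, the algebra $A_1$ commutes with $p$. By (1) the smallest eigenvalue of $\rho_\alpha$ is $\Gamma(\alpha)^{-1}$. If $t$ indexes a basis vector of $\cH^+_\alpha$, then $U^\alpha_{it}p=0$ unless $i$ indexes a vector of $\cH^-_\alpha$. Likewise, if $b$ indexes a vector of $\cH^-_\alpha$, then $U^{\alpha\,*}_{bj}p=0$ unless $j$ indexes a vector of $\cH^+_\alpha$. Finally $U^\alpha_{bt}\in A_1$.

Ad (4). With the same notation, $\bh(p)=\sum_b\|U^\alpha_{bt}p\|_2^2\leq\sum_b\|U^\alpha_{bt}\|_2^2=m(\alpha)\Gamma(\alpha)/\qdim\alpha$.
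\end{proof}

This proves Theorem \ref{thm:weights}(1). If $\nu\subset\alpha\tens v$, then also $\alpha\subset\nu\tens\bar v$. Therefore the ratios $\Gamma(\nu)/\Gamma(\alpha)$ and $\qdim\nu/\qdim\alpha$, and by (4) also $m(\nu)/m(\alpha)$, are bounded above and away from zero by constants depending only on $v$.

\subsection{The distribution of depth}\hspace*{\fill}

For $\alpha\in\Irr\GG$ define the \emph{depth} $D_\alpha=\log\Gamma(\alpha)-\log\rho_\alpha\geq0$ and its distribution function
\[
F_\alpha(r)=\phi_\alpha\bigl(\chi(D_\alpha\leq r)\bigr),\qquad r\geq0.
\]
Given a representation $v$, decompose $\alpha\tens v=\bigoplus_k\nu_k$ into irreducibles, with corresponding projections $Q_k$. Put $\Phi=\phi_\alpha\tens\phi_v$ and
\[
\PP(d,x,k)=\Phi\Bigl(\bigl(\chi(D_\alpha=d)\tens\chi(\log\rho_v=x)\bigr)Q_k\Bigr).
\]
All the projections involved commute with $\rho_\alpha\tens\rho_v$, so $\PP$ is a probability distribution. We regard $d$, $x$, $k$ as random variables, write $\EE$ for the expectation, and set
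\[
y=\log\Gamma(\nu_k)-\log\Gamma(\alpha),\qquad d'=d+y-x.
\]

\begin{lemma}\label{lem:coupling}
\hspace*{\fill}
\begin{enumerate}
\item The variable $d$ has distribution function $F_\alpha$. It is independent of $x$, and it is independent of $k$.
\item Given $k$, the variable $d'$ has distribution function $F_{\nu_k}$. In particular $d'\geq0$.
\item We have $|x|,|y|\leq\log\Gamma(v)$, and each value of $k$ has probability at least $(\qdim v)^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Independence of $x$ is clear, and independence of $k$ is \eqref{eq:partial} applied to $Q_k$. The variable $\log\Gamma(\alpha)-d+x$ is the value of $\log(\rho_\alpha\tens\rho_v)$, an operator which restricts to $\log\rho_{\nu_k}$ on the range of $Q_k$. This gives (2). Statement (3) follows from $\nu_k\subset\alpha\tens v$, $\alpha\subset\nu_k\tens\bar v$ and Lemma \ref{lem:ground}(1).
\end{proof}

\begin{corollary}\label{cor:monotone}
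Put $g(\alpha)=\dim\alpha/m(\alpha)$. If $\nu\in\alpha+\beta$, then
\[
F_\nu\leq\min\{F_\alpha,F_\beta\}\qquad\text{and}\qquad g(\nu)\geq\max\{g(\alpha),g(\beta)\}.
\]
\end{corollary}

\begin{proof}
Take $v=\beta$ and $\nu_k=\nu$. Given this $k$ we have $y=\log\Gamma(\beta)\geq x$, so $d'\geq d$ and $F_\nu\leq F_\alpha$. Conjugation does not change $\Gamma$ or $F$, and $\bar\nu\in\bar\beta+\bar\alpha$, so $F_\nu\leq F_\beta$ as well. The claim about $g$ follows from the formula $g(\alpha)=F_\alpha(0)^{-1}\int e^r\,\mathrm{d}F_\alpha(r)$.
\end{proof}

Let $F=\inf_\alpha F_\alpha$. This function is non-decreasing and upper semicontinuous, hence right continuous, and $F(0)\geq\bh(p)$. By a \emph{neighbourhood of infinity} we mean a set
\[
\cT=\bigl\{\alpha\in\Irr\GG\,\big|\,F_\alpha(r)<F(r)+\eps\text{ for all }r\in R\bigr\},
\]
where $R\subset[0,\infty[$ is finite and $\eps>0$. By Corollary \ref{cor:monotone} such a set is non-empty and
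\begin{equation}\label{eq:ideal}
\cT+\Irr\GG\subset\cT,\qquad\Irr\GG+\cT\subset\cT.
\end{equation}
We write $\alpha\to\infty$ for convergence along the filter generated by these sets.

\subsection{Tensor products with large representations}\hspace*{\fill}

On $\cH_\alpha\tens\cH_v$ consider the operators
\[
E=P^+_\alpha\tens1,\qquad E'=\bigoplus_kP^+_{\nu_k},\qquad Y=\sum_k\log\bigl(\Gamma(\nu_k)/\Gamma(\alpha)\bigr)Q_k.
\]
They commute with $\KK$ and do not depend on the choice of decomposition, and $Y$ commutes with $\GG$. We use the norm $\|T\|_\alpha=(\Tr(T^*T)/m(\alpha))^{1/2}$.

\begin{proposition}\label{prop:large}
Fix a representation $v$. As $\alpha\to\infty$,
\begin{enumerate}
\item all irreducible components of $\alpha\tens v$ tend to infinity,
\item $\|E-E'\|_\alpha\to0$,
\item $\|(Y-1\tens\log\rho_v)E\|_\alpha\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $a=\log\Gamma(v)$ and fix $s>0$ with $2as\leq1$. Let
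\[
L_\alpha=\phi_\alpha(e^{-sD_\alpha})=\int_0^\infty se^{-sr}F_\alpha(r)\,\mathrm{d}r,\qquad L=\int_0^\infty se^{-sr}F(r)\,\mathrm{d}r.
\]
Then $L_\nu\geq L>0$ for all $\nu$, and $L_\alpha\to L$ as $\alpha\to\infty$, as one sees from upper Riemann sums. Let $\widetilde{\EE}$ be the expectation for the probability $e^{-sd}\,\PP/L_\alpha$. By Lemma \ref{lem:coupling}(1) this change of measure affects neither the law of $x$ nor that of $k$. By Lemma \ref{lem:coupling}(2),
\[
\frac{L}{L_\alpha}\leq\frac{L_{\nu_k}}{L_\alpha}=\widetilde{\EE}\bigl[e^{s(x-y)}\,\big|\,k\bigr]\leq1+s\,\widetilde{\EE}[x-y\,|\,k]+4a^2s^2.
\]
Thus $\widetilde{\EE}[x\,|\,k]\geq y-\eta$, where $\eta=4a^2s+(1-L/L_\alpha)/s$.

On the event $d=0$ we have $0\leq x+a\leq y+a$, because $d'\geq0$. Each of $x$ and $y$ is independent of this event, so $\EE(x+a)^2\leq\EE(y+a)^2$. Consequently
\[
\widetilde{\EE}(x-y)^2\leq\EE(x+a)^2+\EE(y+a)^2-2\,\EE\bigl[(y+a)(y+a-\eta)\bigr]\leq4a\eta.
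\]
For $r\geq0$ this gives $\EE[1_{d\leq r}(x-y)^2]\leq4a\eta e^{sr}$. Letting $\alpha\to\infty$ and then $s\to0$, we obtain
\begin{equation}\label{eq:variance}
\EE\bigl[1_{d\leq r}\,(d-d')^2\bigr]\longrightarrow0\qquad\text{for every }r\geq0.
\end{equation}

Ad (1). The inequality $d'\leq r$ implies $d\leq r+2a$. By \eqref{eq:variance} and Lemma \ref{lem:coupling}, for every $\eps>0$ we have $F_{\nu_k}(r)\leq F_\alpha(r+\eps)+o(1)$, uniformly in $k$. Now use right continuity of $F$.

Ad (2). Both $\Phi(E)$ and $\Phi(E')$ tend to $F(0)$, the latter by (1). Moreover
\[
\Phi(EE')=\PP(d=d'=0)\geq\PP(d=0,\ d'\leq\eps)-\PP(0<d'\leq\eps).
\]
The first term tends to $F(0)$ by \eqref{eq:variance}, and the second to $F(\eps)-F(0)$ by (1). Hence $\Phi((E-E')^2)\to0$. The projections $E$ and $E'$ are supported where $\rho_\alpha\tens\rho_v\geq\Gamma(\alpha)/\Gamma(v)$. By Lemma \ref{lem:ground}(4) the density of $\Phi$ is at least $1/(Cm(\alpha))$ there, which gives (2).

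Ad (3). We have $\Phi(E(Y-1\tens\log\rho_v)^2E)=\EE[1_{d=0}(x-y)^2]\to0$, and we conclude as in (2).
\end{proof}

\section{The maximal subgroup of Kac type}\label{sec:Kac}

\subsection{Asymptotic intertwiners}\hspace*{\fill}

\begin{lemma}\label{lem:intertwiners}
Let $v,v'$ be representations of $\GG$ and let $T\colon\cH_v\to\cH_{v'}$ commute with $\KK$. Then there are uniformly bounded $S_\alpha\in\Mor(\alpha\tens v,\alpha\tens v')$ such that $\|(S_\alpha-1\tens T)E\|_\alpha\to0$ as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
Let $\cP(v,v')$ be the space of all operators $T$ for which such $S_\alpha$ exist. It contains $\Mor(v,v')$, and $\log\rho_v\in\cP(v,v)$ by Proposition \ref{prop:large}(3).

The operator $S_\alpha$ intertwines the projections $E'$, and $1\tens T$ intertwines the projections $E$. By Proposition \ref{prop:large}(2) it follows that $\cP$ is closed under composition and adjoints. It is clearly closed under $T\mapsto T\tens1$. To see that $1_u\tens T$ belongs to $\cP$ for a representation $u$, write $\alpha\tens u=\bigoplus_k\nu_k$ and use the intertwiner $\bigoplus_kS_{\nu_k}$. This works because $\nu_k\to\infty$, $m(\nu_k)\leq Cm(\alpha)$, and $\bigoplus_kP^+_{\nu_k}$ is close to $P^+_\alpha\tens1$.

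By Woronowicz's Tannaka--Krein duality (\cite[Section 2.3]{NT}), a family of spaces with these closure properties is the family of intertwiner spaces of a quantum subgroup of $\GG$. This subgroup commutes with every $\rho_v$, so it is contained in $\KK$. Hence $\cP$ contains all intertwiners of $\KK$.
\end{proof}

\subsection{The action on the ground state corner}\hspace*{\fill}

The quantum group $\KK$ acts on $M$ by right translations, preserving $\bh$. Denote the action by $\Theta$. For a representation $\mu$ of $\KK$ with matrix elements $\mu_{kj}$, a \emph{multiplet of type $\mu$} is a row $\xi=(\xi_j)$ with $\Theta(\xi_j)=\sum_k\xi_k\tens\mu_{kj}$. Since $\KK$ is of Kac type, both $\sum_j\xi_j\xi_j^*$ and $\sum_j\xi_j^*\xi_j$ are invariant. Each $A_s$ is spanned by entries of multiplets lying in $A_s$, so $1-p$ is a supremum of supports of invariant elements. Thus $p$ is invariant and $\KK$ acts on $B$.

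\begin{proposition}\label{prop:fixed}
The fixed point algebra $B^\KK$ is finite dimensional.
\end{proposition}

\begin{proof}
The elements
\[
a=p\Bigl(\sum_jU^v_{ij}\zeta_j\Bigr)p,\qquad\text{with }\zeta\in\cH_v\text{ invariant under }\KK,
\]
span a weakly dense subspace of $B^\KK$. Fix one of them. By Lemma \ref{lem:intertwiners} there are $S_\alpha\in\Mor(\alpha,\alpha\tens v)$ with $\|(S_\alpha-1\tens\zeta)P^+_\alpha\|_\alpha\to0$. Multiply the identity $U^{\alpha\tens v}(S_\alpha\tens1)=(S_\alpha\tens1)U^\alpha$ by $P_\alpha^-\tens e_i^*\tens p$ on the left and by $P_\alpha^+\tens p$ on the right. By Lemma \ref{lem:ground}(3) we get
\[
\bigl\|V^\alpha(1\tens a)-(S_\alpha'\tens1)V^\alpha\bigr\|_2\longrightarrow0,
\]
where $S'_\alpha=(P^-_\alpha\tens e_i^*)S_\alpha P^-_\alpha$ and the norm is that of the trace $m(\alpha)^{-1}\Tr\tens\bh$. As $V^\alpha$ is unitary, for every central $z\in B$ we obtain
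\[
\bh(az)=\lim_{\alpha\to\infty}m(\alpha)^{-1}\Tr(S_\alpha')\,\bh(z).
\]
So the centre-valued trace of $B$ takes scalar values on $B^\KK$. On the summand $\mathrm{M}_{\mathsf{n}}(\Linf(X))$ the centre-valued trace of a projection has values in $\frac{1}{\mathsf{n}}\mathbb{Z}$. Hence every non-zero projection in $B^\KK$ has centre-valued trace at least $1/\mathsf{n}$.
\end{proof}

For a representation $\mu$ of $\KK$ let $B_\mu$ be the span of entries of all multiplets of type $\mu$ in $B$. It is the sum of the spaces attached to the irreducible components of $\mu$. We denote restrictions to $\KK$ by the same symbols as the original representations.

\begin{lemma}\label{lem:spectral}
\hspace*{\fill}
\begin{enumerate}
\item We have $\dim B_\mu\leq C(\dim\mu)^2$ for all $\mu\in\Irr\KK$.
\item We have $B_{\mu\tens w}=B_\mu B_w$ for every representation $\mu$ of $\KK$.
\end{enumerate}
\end{lemma}

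\begin{proof}
Call $\mu$ \emph{saturated} if there are finitely many multiplets $\xi^l$ of type $\mu$ in $B$ with $\sum_l\xi^{l\,*}\xi^l=1\tens p$ in $\mathrm{B}(\cH_\mu)\tens B$. This property passes to subrepresentations, direct sums and tensor products. The rows of $V^\alpha$ show that $\cH^+_\alpha$ is saturated.

Choose a minimal projection $f_i$ in each block of $B^\KK$ and put $t_i=\bh(f_i)$. For irreducible $\mu$ let $n_{ij}$ be the dimension of the space of multiplets of type $\mu$ in $f_iBf_j$. This space has the inner product $\xi'\xi^*\in\CC f_i$. Fix $j$ and choose an orthonormal family in this space for each $i$. The resulting elements $\xi^*\xi$ are mutually orthogonal projections under $1\tens f_j$, and $(\Tr\tens\bh)(\xi^*\xi)=t_i$. Hence
\begin{equation}\label{eq:count}
\sum_it_in_{ij}\leq t_j\dim\mu,
\end{equation}
which gives (1). Every multiplet in $Bf_j$ is a left $B^\KK$-linear combination of members of orthonormal bases of these spaces. So $\mu$ is saturated if and only if \eqref{eq:count} is an equality for all $j$, that is, if and only if
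\[
\sum_{i,j}t_it_jn_{ij}=\dim\mu\sum_jt_j^2.
\]
Replacing $\mu$ by $\bar\mu$ transposes the matrix $(n_{ij})$. Thus conjugates of saturated representations are saturated.

Let $\mu\subset w$ be an irreducible representation of $\KK$. By Proposition \ref{prop:large}(2), for large $\alpha$ the space $\cH^+_\alpha\tens\cH_\mu$ is not orthogonal to $\ran E'$. Therefore $\mu\subset\overline{\cH^+_\alpha}\tens\cH^+_\nu$ for some $\nu$. It follows that $w$ is saturated, say by multiplets $\xi^l$.

Now let $\mu$ be arbitrary and let $(\eta_{jk})$ be a multiplet of type $\mu\tens w$. Then
\[
\eta_{jk}=\sum_l\Bigl(\sum_{k'}\eta_{jk'}\,\xi^{l\,*}_{k'}\Bigr)\xi^l_k,
\]
and for each $l$ the expressions in brackets form a multiplet of type $\mu$. This gives one inclusion in (2), and the other is clear.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $z\in B$ be a projection, let $\mathcal{F}\subset\Irr\GG$ be finite, and let $\mu$ be a representation of $\KK$. For $\alpha\in\mathcal{F}$ let $\mu_\alpha\subset\cH^+_\alpha$ be a $\KK$-invariant subspace all of whose irreducible components occur in $\mu$. Then
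\[
\bh(z)\sum_{\alpha\in\mathcal{F}}m(\alpha)\dim\mu_\alpha\leq\dim(B_\mu z).
\]
\end{lemma}

\begin{proof}
Consider the orthogonal vectors $U^\alpha_{bt}\in\mathsf{L}^2(\GG)$, where $\alpha\in\mathcal{F}$, $b$ runs over a basis of $\cH^-_\alpha$ and $t$ over a basis of $\mu_\alpha$. Let $P$ be the projection onto their span. Right multiplication by $z$ is an orthogonal projection $R_z$, and $U^\alpha_{bt}z=V^\alpha_{bt}z\in B_\mu z$. Hence $\dim(B_\mu z)$ is at least the rank of $R_zP$, and so at least
\[
\Tr(PR_zP)=\sum_{\alpha,b,t}\|U^\alpha_{bt}z\|_2^2\big/\|U^\alpha_{bt}\|_2^2.
\]
It remains to note that $\|U^\alpha_{bt}\|_2^2\leq1/m(\alpha)$ and $\sum_b\|U^\alpha_{bt}z\|_2^2=\bh(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}\textup{(2)}]
Let $\mu\in\Irr\KK$ occur $n_\alpha$ times in $\cH^+_\alpha$. Lemma \ref{lem:rank} with $z=p$ and Lemma \ref{lem:spectral}(1) give
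\begin{equation}\label{eq:bounded}
\sum_\alpha n_\alpha m(\alpha)\leq C\dim\mu.
\end{equation}
If $n_\alpha\neq0$ then $\dim\mu\leq m(\alpha)\leq C\dim\mu$, and both claims follow.
\end{proof}

\subsection{A doubling property}\hspace*{\fill}

We need the following theorem from invariant theory (\cite[Theorem 3.4]{Procesi}). For finitely many generic complex $\mathsf{n}\times\mathsf{n}$ matrices, the algebra generated by traces of words is generated by finitely many such traces, and the algebra generated by the matrices and the traces is spanned over it by finitely many words. The use of an alternating polynomial below is Razmyslov's (\cite{Razmyslov}).

\begin{lemma}\label{lem:PI}
There are a non-zero central projection $z\in B$ and constants $C,r_0$ such that
\[
\dim(\cW B_w^{2r}z)\leq C\dim(\cW B_w^rz)
\]
for all $r\geq r_0$ and all finite dimensional subspaces $\cW\subset B$. In particular $\dim(B_w^nz)$ grows at most polynomially.
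\end{lemma}

\begin{proof}
We work in the summand $\mathrm{M}_{\mathsf{n}}(\Linf(X))$ and write $\cE$ for the image of $B_w$ in it. This is a finite dimensional self-adjoint subspace containing the unit. The algebra $\mathcal{A}=\bigcup_n\cE^n$ contains the image of $p\Pol(\GG)p$ by Lemma \ref{lem:spectral}(2), so it is weakly dense.

Let $\cC_n\subset\Linf(X)$ be the span of products $\Tr(a_1)\dotsm\Tr(a_l)$ with $a_i\in\cE^{n_i}$ and $\sum n_i\leq n$. By the theorem quoted above there are traces $t_1,\dotsc,t_N$ of words of lengths $l_1,\dotsc,l_N$ such that $\cC_n$ is spanned by the monomials $t_1^{e_1}\dotsm t_N^{e_N}$ with $\sum l_ie_i\leq n$. There is also $n_0$ with $\cE^n\subset\cC_n\cE^{n_0}$ for all $n$.

Put $\mathsf{k}=\mathsf{n}^2$ and consider the Capelli polynomial
\[
c(x;y)=\sum_{\sigma\in S_{\mathsf{k}}}\operatorname{sgn}(\sigma)\,y_0x_{\sigma(1)}y_1\dotsm x_{\sigma(\mathsf{k})}y_{\mathsf{k}}.
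\]
Its values on $\mathrm{M}_{\mathsf{n}}$ span $\mathrm{M}_{\mathsf{n}}$, so its values on $\mathcal{A}$ span a weakly dense ideal of $\mathcal{A}$. This ideal contains an element $f=\sum f_if_i^*$ which is invertible on some non-zero central projection $z$. Since $c$ is multilinear and alternating in $\dim\mathrm{M}_{\mathsf{n}}$ variables,
\[
\mathsf{n}\Tr(a)\,c(x;y)=\sum_ic(x_1,\dotsc,ax_i,\dotsc,x_{\mathsf{k}};y).
\]
After enlarging $n_0$ we therefore have $\cC_nf\subset\cE^{n+n_0}$ for all $n$, and hence
\[
\dim(\cW\cC_{r-n_0}z)=\dim(\cW\cC_{r-n_0}fz)\leq\dim(\cW\cE^rz).
\]
Finally, divide the exponents $e_i$ with remainder by $\lfloor r/(2\sum l_i)\rfloor$. For large $r$ this shows that $\cC_{2r}$ is contained in a sum of at most $C$ spaces $u\,\cC_{r-n_0}$, with $u$ a monomial and $C$ independent of $r$. Thus $\dim(\cW\cE^{2r}z)\leq C\dim(\cE^{n_0})\dim(\cW\cC_{r-n_0}z)$, which ends the proof.
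\end{proof}

\section{Stable decomposition of tensor products}\label{sec:stable}

\begin{definition}
We say that $\alpha\in\Irr\GG$ is \emph{stable for $v$} if, on $\cH_\alpha\tens\cH_v$, the projection $E$ maps $\ran E'$ bijectively onto $\ran E$.
\end{definition}

The projection $E$ commutes with $\KK$ and with $\rho_\alpha\tens\rho_v$. So if $\alpha$ is stable for $v$, then for every $x\in\mathbb{R}$ we have an equivalence of representations of $\KK$
\begin{equation}\label{eq:graded}
\bigoplus_{\nu:\ \Gamma(\nu)=e^x\Gamma(\alpha)}N_{\alpha v}^\nu\,\cH^+_\nu\;\cong\;\cH_\alpha^+\tens\ran\chi(\log\rho_v=x).
\end{equation}

\begin{lemma}\label{lem:stable}
\hspace*{\fill}
\begin{enumerate}
\item For every $v$ there is a neighbourhood of infinity all of whose elements are stable for $v$.
\item If $\alpha$ is stable for $v$, then it is stable for all subrepresentations of $v$.
\item If $\alpha$ is stable for $v$, and all irreducible components of $\alpha\tens v$ are stable for $v'$, then $\alpha$ is stable for $v\tens v'$.
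\end{enumerate}
\end{lemma}

\begin{proof}
Ad (1). The positive operators $E(1-E')E$ and $E'(1-E)E'$ commute with $\KK$, and by Proposition \ref{prop:large}(2) their traces are $o(m(\alpha))$. By \eqref{eq:bounded} and Frobenius reciprocity, every irreducible representation of $\KK$ in $\ran E$ or in $\ran E'$ has dimension at least $m(\alpha)/C$, with $C$ depending only on $v$. So both operators tend to zero in norm.

Ad (2). Both $E$ and $E'$ commute with $1\tens\Mor(v,v)$.

Ad (3). The two ranges have the same dimension, so it suffices to prove injectivity. Let $\xi\neq0$ lie in the range of $E'$ for $\alpha\tens(v\tens v')$. Decompose $\alpha\tens v$ into irreducibles $\nu$, and each $\nu\tens v'$ into irreducibles $\nu'$. Write $\xi=\sum_y\xi^y$ according to the value $y$ of $\log(\Gamma(\nu')/\Gamma(\nu))$. The vector $\xi^y$ is supported where $\log\rho_{v'}\geq y$, and its part with $\log\rho_{v'}=y$ is $(\bigoplus P^+_\nu\tens1)\xi^y$.

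Take the least $y$ with $\xi^y\neq0$. The part of $\xi$ with $\log\rho_{v'}=y$ is then $(\bigoplus P^+_\nu\tens1)\xi^y$, which is non-zero by stability of the $\nu$. It lies in $(\bigoplus\cH^+_\nu)\tens\cH_{v'}$, so by stability of $\alpha$ it is not annihilated by $P^+_\alpha\tens1\tens1$. This projection commutes with $\rho_{v'}$, so it does not annihilate $\xi$.
\end{proof}

Theorem \ref{thm:weights}(3) follows from Lemma \ref{lem:stable}(1), \eqref{eq:ideal} and \eqref{eq:graded}.

Fix a neighbourhood of infinity $\cT$ whose elements are stable for $w$, and for $j\geq1$ put
\[
\cT_j=\underbrace{\cT+\dotsm+\cT}_{j}.
\]
By \eqref{eq:ideal} these sets decrease and $\cT_j+\Irr\GG\subset\cT_j$. They play the role of dominant weights at distance at least $j$ from the walls.

\begin{proposition}\label{prop:cone}
Let $\beta\in\Irr\GG$, $r\geq1$ and $\alpha\in\beta+\cT_r$. Then $\alpha$ is stable for $w^{\tens r}$, and all irreducible components of $\alpha\tens w^{\tens r}$ belong to $\beta+\Irr\GG$. In particular, if $\alpha\in\cT_{j+r}$ with $j\geq1$, then these components belong to $\cT_j$.
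\end{proposition}

\begin{proof}
Let $r=1$, so that $\alpha\in\beta+\lambda$ with $\lambda\in\cT$. Then $\alpha\in\cT$ is stable for $w$. Choose an isometry $J\in\Mor(\alpha,\beta\tens\lambda)$, and note that $P^+_\alpha J^*=J^*(P_\beta^+\tens P_\lambda^+)$. Take $\eta\in\cH^+_\beta$ and $\xi\in\cH_\nu^+\subset\cH_\lambda\tens\cH_w$, where $\nu$ is a component of $\lambda\tens w$. The vector $\zeta=(J^*\tens1)(\eta\tens\xi)$ lies in $\ran E'$, inside the components of $\alpha\tens w$ which belong to $\beta+\nu$. Moreover
\[
E\zeta=(J^*\tens1)\bigl(\eta\tens(P^+_\lambda\tens1)\xi\bigr).
\]
Since $\lambda$ is stable for $w$, the vectors $E\zeta$ span $\cH^+_\alpha\tens\cH_w$. Since $\alpha$ is stable for $w$, the vectors $\zeta$ span $\ran E'$. So every component of $\alpha\tens w$ belongs to $\beta+\Irr\GG$.

For $r>1$ we have $\alpha\in\beta'+\cT$ with $\beta'\in\beta+\cT_{r-1}$. By the first step, the components of $\alpha\tens w$ lie in $\beta'+\Irr\GG\subset\beta+\cT_{r-1}$. We conclude by induction and Lemma \ref{lem:stable}(3).
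\end{proof}

Let $\Ball(\alpha,r)$ be the set of irreducible components of $\alpha\tens w^{\tens r}$. As $w$ is self-conjugate and contains the trivial representation, these are the balls of a metric on $\Irr\GG$. Put
\[
\Vol(\alpha,r)=\sum_{\nu\in\Ball(\alpha,r)}m(\nu)^2.
\]

\begin{corollary}\label{cor:volume}
\hspace*{\fill}
\begin{enumerate}
\item The sum $\sum_{\alpha\subset w^{\tens n}}m(\alpha)^2$ grows at most polynomially.
\item There is $C$ such that $\Vol(\alpha,2r)\leq C\Vol(\alpha,r)$ for all $r\geq r_0$ and $\alpha\in\cT_{2r}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $z$ be as in Lemma \ref{lem:PI}. By Lemmas \ref{lem:rank} and \ref{lem:spectral}(2), the sum in (1) is at most $\dim(B_w^nz)/\bh(z)$.

For (2) put $\mu=\cH^+_\alpha$. By Proposition \ref{prop:cone} and \eqref{eq:graded}, for $n\leq2r$ the irreducible representations of $\KK$ in $\mu\tens w^{\tens n}$ are exactly those occurring in $\cH^+_\nu$ for $\nu\in\Ball(\alpha,n)$. Lemmas \ref{lem:rank}, \ref{lem:PI} and \ref{lem:spectral} now give
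\[
\bh(z)\Vol(\alpha,2r)\leq\dim(B_\mu B_w^{2r}z)\leq C\dim B_{\mu\tens w^{\tens r}}\leq C\sum_{\substack{\mu'\in\Irr\KK\\ \mu'\subset\mu\tens w^{\tens r}}}(\dim\mu')^2\leq C\Vol(\alpha,r).\qedhere
\]
\end{proof}

\section{The growth estimate}\label{sec:growth}

In view of Corollary \ref{cor:volume}(1), it remains to bound $g(\alpha)=\dim\alpha/m(\alpha)$. Fix $\kappa\in\cT$ and $\ell\geq1$ with $\kappa\subset W=w^{\tens\ell}$, and define the symmetric weights
\[
J(\nu,\nu')=N_{\nu W}^{\nu'}\,m(\nu)m(\nu').
\]
For $\nu\in\cT_\ell$ we have $\sum_{\nu'}N_{\nu W}^{\nu'}m(\nu')=m(\nu)\dim W$ by \eqref{eq:graded}. The same identity with $\dim$ in place of $m$ holds for all $\nu$. Hence $g$ is harmonic on $\cT_\ell$:
\begin{equation}\label{eq:harmonic}
\sum_{\nu'}J(\nu,\nu')\frac{g(\nu')}{g(\nu)}=\sum_{\nu'}J(\nu,\nu')=m(\nu)^2\dim W,\qquad\nu\in\cT_\ell.
\end{equation}

\begin{lemma}\label{lem:Moser}
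For every non-negative function $\varphi$ with finite support contained in $\cT_\ell$,
\[
\sum_{\nu,\nu'}J(\nu,\nu')\min\{\varphi(\nu),\varphi(\nu')\}^2\Bigl(\log\frac{g(\nu')}{g(\nu)}\Bigr)^2\leq4\sum_{\nu,\nu'}J(\nu,\nu')\bigl(\varphi(\nu)-\varphi(\nu')\bigr)^2.
\]
\end{lemma}

\begin{proof}
Write $\varphi,\varphi'$ for the values at $\nu,\nu'$, and $u=(g(\nu')/g(\nu))^{1/2}$. By \eqref{eq:harmonic} and symmetry of $J$,
\[
\sum J\,(\varphi u-\varphi'u^{-1})^2=\sum J\,(\varphi-\varphi')^2.
\]
If $u\geq1$ then $\varphi\,(u-u^{-1})\leq|\varphi u-\varphi'u^{-1}|+|\varphi-\varphi'|$, and a symmetric bound holds if $u\leq1$. Finally $|\log u^2|\leq|u-u^{-1}|$.
\end{proof}

\begin{proposition}\label{prop:Harnack}
The numbers $b_j=\inf\{g(\alpha)\,|\,\alpha\in\cT_j\}$ grow at most polynomially.
\end{proposition}

\begin{proof}
The sequence $(b_j)$ is non-decreasing, so it is enough to show that $b_{j+r}\leq Cb_j$ for large $j$, where $r=\lfloor j/(14\ell)\rfloor$. Fix $\alpha\in\cT_j$. All constants below are independent of $\alpha$ and $j$.

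By Proposition \ref{prop:cone} we have $\Ball(\alpha,7\ell r)\subset\cT_\ell$, and Corollary \ref{cor:volume}(2) gives $\Vol(\alpha,7\ell r)\leq C\Vol(\alpha,r)$. Apply Lemma \ref{lem:Moser} to the function which equals $1$ on $\Ball(\alpha,3\ell r)$, vanishes outside $\Ball(\alpha,6\ell r)$, and is linear in the distance from $\alpha$ in between. Using \eqref{eq:harmonic} we obtain
\begin{equation}\label{eq:energy}
\sum_{\nu,\nu'\in\Ball(\alpha,3\ell r)}J(\nu,\nu')\Bigl(\log\frac{g(\nu')}{g(\nu)}\Bigr)^2\leq\frac{C}{r^2}\Vol(\alpha,r).
\end{equation}

Next we define two kernels, which add and subtract $\kappa$. For $\nu'\in\nu+\kappa$ put
\[
\Pi^+(\nu,\nu')=\frac{N_{\nu\kappa}^{\nu'}\,m(\nu')}{m(\nu)m(\kappa)},\qquad
\Pi^-(\nu',\nu)=\frac{N_{\nu\kappa}^{\nu'}\,m(\nu)}{m(\nu')m(\kappa)},
\]
and let both be zero otherwise. They are stochastic at points of $\cT_\ell$, by \eqref{eq:graded} for $v=\kappa$, $x=\log\Gamma(\kappa)$ and for $v=\bar\kappa$, $x=-\log\Gamma(\kappa)$. Moreover
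\begin{equation}\label{eq:balance}
m(\nu)^2\,\Pi^+(\nu,\nu')=m(\nu')^2\,\Pi^-(\nu',\nu)\leq J(\nu,\nu').
\end{equation}

Choose $\nu_0\in\Ball(\alpha,r)$ at random, with probability $m(\nu_0)^2/\Vol(\alpha,r)$. Starting from $\nu_0$, make $r$ steps with $\Pi^-$ to reach $\nu^-$. Starting again from $\nu_0$, make $2r$ steps with $\Pi^+$ to reach $\nu^+$. Both paths stay in $\Ball(\alpha,3\ell r)$. By \eqref{eq:balance} and induction, the law of each position is dominated by $m^2/\Vol(\alpha,r)$, and the law of each step by $J/\Vol(\alpha,r)$. By \eqref{eq:energy} and the Cauchy--Schwarz inequality, the expected absolute change of $\log g$ in one step is at most $C/r$. Summing over the $3r$ steps gives
\begin{equation}\label{eq:chain}
\EE\log g(\nu^+)\leq\EE\log g(\nu^-)+C.
\end{equation}

Now $\nu_0\in\cT_{j-r}$ by Proposition \ref{prop:cone}, so $\nu^+\in\cT_{j+r}$ and $g(\nu^+)\geq b_{j+r}$. On the other hand $\nu_0\in\nu^-+\cT_r$ and $\alpha\subset\nu_0\tens w^{\tens r}$. So Proposition \ref{prop:cone} gives $\alpha\in\nu^-+\Irr\GG$, and $g(\nu^-)\leq g(\alpha)$ by Corollary \ref{cor:monotone}. Thus \eqref{eq:chain} yields $b_{j+r}\leq Cg(\alpha)$, and we take the infimum over $\alpha\in\cT_j$.
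\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\alpha\subset w^{\tens n}$ be irreducible and take any $\lambda\in\cT_n$. By Proposition \ref{prop:cone} and Lemma \ref{lem:stable}(2), $\lambda$ is stable for $\bar\alpha$. By \eqref{eq:graded} there is an irreducible $\nu\subset\lambda\tens\bar\alpha$ with $\Gamma(\nu)=\Gamma(\lambda)/\Gamma(\alpha)$. Then $\lambda\in\nu+\alpha$, so $g(\alpha)\leq g(\lambda)$ by Corollary \ref{cor:monotone}. Hence $g(\alpha)\leq b_n$ and
\[
\sum_{\alpha\subset w^{\tens n}}(\dim\alpha)^2\leq b_n^2\sum_{\alpha\subset w^{\tens n}}m(\alpha)^2.
\]
Both factors grow at most polynomially, by Proposition \ref{prop:Harnack} and Corollary \ref{cor:volume}(1). An arbitrary representation $v$ is covered by the reduction in Section \ref{sec:results}, applied to $w=1\oplus v\oplus\bar v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC}
T.~Banica and A.~Chirvasitu.
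\newblock Thoma type results for discrete quantum groups.
\newblock {\em Internat. J. Math.}, 28(14):1750103, 2017.

\bibitem{BV}
T.~Banica and R.~Vergnioux.
\newblock Growth estimates for discrete quantum groups.
\newblock {\em Infin. Dimens. Anal. Quantum Probab. Relat. Top.}, 12(2):321--340, 2009.

\bibitem{CKS}
A.~Chirvasitu, J.~Krajczok, and P.~M.~So{\l}tan.
\newblock Compact quantum group structures on type-I $\mathrm{C}^*$-algebras.
\newblock {\em J. Noncommut. Geom.}, 17(3):1129--1143, 2023.

\bibitem{Kaniuth}
E.~Kaniuth.
\newblock Der Typ der regul\"aren Darstellung diskreter Gruppen.
\newblock {\em Math. Ann.}, 182:334--339, 1969.

\bibitem{Krajczok}
J.~Krajczok.
\newblock Scaling automorphisms of compact quantum groups.
\newblock arXiv:2608.07089, 2026.

\bibitem{KSfactors}
J.~Krajczok and P.~M.~So{\l}tan.
\newblock Examples of compact quantum groups with $\Linf(\GG)$ a factor.
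\newblock arXiv:2203.10976, 2022.

\bibitem{KS}
J.~Krajczok and P.~M.~So{\l}tan.
\newblock On certain invariants of compact quantum groups.
\newblock arXiv:2311.01204, 2023.

\bibitem{Moser}
J.~Moser.
\newblock On Harnack's theorem for elliptic differential equations.
\newblock {\em Comm. Pure Appl. Math.}, 14:577--591, 1961.

\bibitem{NT}
S.~Neshveyev and L.~Tuset.
\newblock {\em Compact quantum groups and their representation categories}.
\newblock Cours Sp\'ecialis\'es 20, Soci\'et\'e Math\'ematique de France, Paris, 2013.

\bibitem{NY}
S.~Neshveyev and M.~Yamashita.
\newblock Poisson boundaries of monoidal categories.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 50(4):927--972, 2017.

\bibitem{Procesi}
C.~Procesi.
\newblock The invariant theory of $n\times n$ matrices.
\newblock {\em Adv. Math.}, 19(3):306--381, 1976.

\bibitem{Razmyslov}
Yu.~P.~Razmyslov.
\newblock Trace identities of full matrix algebras over a field of characteristic zero.
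\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 38:723--756, 1974.

\bibitem{Smith}
M.~Smith.
\newblock Regular representations of discrete groups.
\newblock {\em J. Functional Analysis}, 11:401--406, 1972.

\bibitem{Soltan}
P.~M.~So{\l}tan.
\newblock Quantum Bohr compactification.
\newblock {\em Illinois J. Math.}, 49(4):1245--1270, 2005.

\bibitem{Thoma}
E.~Thoma.
\newblock Eine Charakterisierung diskreter Gruppen vom Typ I.
\newblock {\em Invent. Math.}, 6:190--196, 1968.

\bibitem{Tomatsu}
R.~Tomatsu.
\newblock A characterization of right coideals of quotient type and its application to classification of Poisson boundaries.
\newblock {\em Comm. Math. Phys.}, 275(1):271--296, 2007.

\bibitem{Tomiyama}
J.~Tomiyama.
\newblock On the projection of norm one in $W^*$-algebras, III.
\newblock {\em T\^ohoku Math. J. (2)}, 11:125--129, 1959.

\end{thebibliography}
\end{document}
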